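\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Nef}{\mathrm{Nef}}
\renewcommand{\thefootnote}{}

\begin{document}
\title{Toric Fano varieties and their first two Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnote{2020 Mathematics Subject Classification: 14M25, 14J45, 57S12.\\
Key words and phrases: Toric Fano varieties, cohomological rigidity,
extremal rays, K-theory.}

\noindent
{\bf Abstract:}
Let $X$ and $Y$ be nonsingular toric Fano varieties, and let $\Phi$ be an
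isomorphism of their integral cohomology rings which preserves $c_1$.
Cho, Lee, Masuda and Park conjectured that $X\cong Y$. Cho has proved
this when $\Phi$ preserves all the Chern classes. We show that (i) $c_1$ and
$c_2$ always suffice to recover the nef cone and the classes of the
exceptional loci, and that (ii) $\Phi$ comes from a toric isomorphism once it
respects the nef cone and the invariant prime divisors which are not nef.
We deduce that (iii) $c_1$ and $c_2$ determine $X$ under a condition on its
short primitive relations. The condition holds, in any dimension and for any
Picard number, when all exceptional loci have codimension at most two.
Under a similar condition, (iv) $c_1$ alone suffices for varieties without
semismall extremal contractions. The general conjecture is not settled here.

\section{Introduction}

Let $X$ be a nonsingular complex toric Fano variety of dimension $n$, with fan
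$\Delta$ in $N\cong\bz^n$, and let $M=Hom(N,\bz)$. Let $v_1,\dots,v_d$
be the primitive generators of the rays of $\Delta$, and let
$D_1,\dots,D_d\in H^2(X;\bz)$ be the classes of the invariant prime divisors.
Thus $c_1(X)=\sum D_i$ is ample. A subset $\tau\subset\{1,\dots,d\}$ is called
a {\it cone} if the $v_i$, $i\in\tau$, span a cone of $\Delta$. In that case
$V(\tau)$ is the corresponding orbit closure. The map $C\mapsto (D_i\cdot C)_i$
identifies $H_2(X;\bz)$ with the group of all $a\in\bz^d$ such that
$\sum a_iv_i=0$.

Let $S$ be the symmetric algebra of $H^2(X;\br)$, with the $D_i$ in degree
one. We view its elements as polynomial functions on $H_2(X;\br)$. For any set
of indices $\tau$ put $D(\tau)=\prod_{i\in\tau}D_i\in S$. A {\it primitive
collection} is a minimal set of indices which is not a cone. By the theorem of
Danilov and Jurkiewicz (\c\-f.\ \cite{cls}, Theorem 12.4.4), the ring
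$A=H^*(X;\br)$ is $S/I$, where $I$ is generated by the $D(P)$ with $P$ a
primitive collection. We write $A^j$ for $H^{2j}(X;\br)$.

Each primitive collection $P$ has a {\it primitive relation} \cite{b}
$$\sum_{i\in P}v_i=\sum_{j\in\sigma_P}b_jv_j ,$$
where $\sigma_P$ is a cone disjoint from $P$ and the $b_j$ are positive
integers. Let $C_P\in H_2(X;\bz)$ be the class of this relation. So
$D_i\cdot C_P$ is $1$ on $P$, is $-b_i$ on $\sigma_P$, and is $0$ elsewhere.
The Fano condition gives $c_1(X)\cdot C_P=|P|-\sum b_j>0$, and hence
$$|\sigma_P|<|P|. \eqno{(1)}$$
We say that $P$ is {\it extremal} if $C_P$ spans an extremal ray of the Mori
cone, and that $P$ has {\it sum zero} if $\sigma_P=\emptyset$.

We need the following theorem of Reid (\cite{r}, Theorem 2.4; see also
\cite{ca}, Theorem 1.5). The primitive integral generator of each extremal ray
is $C_P$ for some $P$. For such a $P$, and for $\tau$ disjoint from
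$P\cup\sigma_P$,
$$\tau\cup\sigma_P \mbox{ is a cone}\ \Longrightarrow\
\tau\cup\sigma_P\cup(P\setminus\{i\})\mbox{ is a cone for all }i\in P.
\eqno{(2)}$$
The contraction of the ray has exceptional locus $V(\sigma_P)$, and its
nontrivial fibres are projective spaces of dimension $|P|-1$.

\begin{definition}
Let $l(X)$ be the maximum of $|\sigma_P|$ over the extremal $P$, that is, the
largest codimension of the exceptional locus of an extremal ray. An extremal
ray is called semismall if its collection $P$ satisfies $|\sigma_P|=|P|-1$.
\end{definition}

For a semismall ray every $b_j$ equals $1$, and $c_1(X)\cdot C_P=1$. The
variety $X$ has no small extremal contraction exactly when $l(X)\leq1$. We shall
use two conditions on $X$:
$$\mbox{every primitive collection $P$ with $|P|\leq l(X)$ is extremal or has
sum zero;}\eqno{(*)}$$
$$\mbox{every primitive collection $P$ with $|P|\leq l(X)$ is extremal.}
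\eqno{(**)}$$

Let $Y$ be a second nonsingular toric Fano variety. The objects attached to $Y$
carry a prime: $D'_j$, $D'(\tau')$, and so on. Our results are collected in the
following theorem.

\begin{theorem}\label{main}
Let $\Phi:H^*(X;\bz)\longrightarrow H^*(Y;\bz)$ be an isomorphism of graded
rings such that $\Phi(c_1(X))=c_1(Y)$.\\
(i) Suppose that $\Phi(c_2(X))=c_2(Y)$, or that neither $X$ nor $Y$ has a
semismall ray. Then $\Phi(\Nef(X))=\Nef(Y)$. If $P$ and $P'$ belong to
corresponding extremal rays, then $|P|=|P'|$, $|\sigma_P|=|\sigma_{P'}|$, and
$\Phi[V(\sigma_P)]=[V(\sigma_{P'})]$.\\
(ii) Suppose that $\Phi(\Nef(X))\subset\Nef(Y)$, and that
$$\#\{i\mid D_i=\alpha\}\leq\#\{j\mid D'_j=\Phi(\alpha)\}$$
for every $\alpha\in H^2(X;\bz)$ which is not nef. Then $\Phi$ is induced by a
toric isomorphism $Y\longrightarrow X$.\\
(iii) If $X$ satisfies $(*)$ and $\Phi(c_2(X))=c_2(Y)$, then $\Phi$ is induced
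by a toric isomorphism.\\
(iv) If $X$ satisfies $(**)$ and neither $X$ nor $Y$ has a semismall ray, then
$\Phi$ is induced by a toric isomorphism.
\end{theorem}

The conditions $(*)$ and $(**)$ are imposed on $X$ only.

Here is an outline of the argument. The hard Lefschetz theorem detects every
wall of the nef cone except those of the semismall rays, and $c_2$ detects
these. The class of an exceptional locus is then read off from a quotient
module of $A$. This class is a product of invariant divisors, and we must
recover the factors, although $A$ has no unique factorization. We do so by
induction on the degree of the relations, using a freeness lemma for
Stanley--Reisner rings. Finally, the classes of the line bundles
$\co(-\sum_{i\in\tau}D_i)$, with $\tau$ a cone, span $K(X)$. Under the
hypotheses of (ii), those with $\tau\neq\emptyset$ have no cohomology on $Y$.
This forces $\Phi$ to preserve the Todd class.

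We do not know whether $(*)$ can be omitted from (iii), or whether $c_1$ alone
determines the semismall rays. Condition $(*)$ holds whenever $l(X)\leq2$, so
in particular when $X$ has no small contraction. It also holds for Fano towers
of projective bundles, for which $l(X)$ is unbounded. See Remark \ref{ex}, which
also gives a sixfold where $(*)$ fails.

The $c_1$-cohomological rigidity conjecture of Cho, Lee, Masuda and Park
(\cite{clmp1}, Conjecture 1.4) says that $X\cong Y$ whenever there is a $\Phi$
as in the theorem. It is known for Fano Bott manifolds \cite{clmp1}, for Picard
number two \cite{clmp2}, and when $n\leq4$ or the Picard number is at least
$2n-2$ \cite{hkm}. Borisov and McDuff (\cite{m}, \S3.1) showed that the ring, a
symplectic class, $c_1$ and $c_2$ leave finitely many possibilities for the
$D_i$. The work closest to ours is that of Y.~Cho \cite{ch}, and we use two of
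his results. For any isomorphism $\Phi:H^*(X;\bz)\longrightarrow H^*(Y;\bz)$ of
graded rings, they are as follows.

\medskip
\noindent
(C1) (\cite{ch}, Theorem B.) {\it $\Phi$ is induced by a toric isomorphism if
and only if it preserves the Todd class, and if and only if it preserves the
total Chern class.}

\smallskip
\noindent
(C2) (\cite{ch}, Corollary 3.6.) {\it If $\Phi$ preserves $c_1$ and $c_2$, then
$\sum_i(\Phi(D_i)\cdot C)^2=\sum_j(D'_j\cdot C)^2$ for all
$C\in H_2(Y;\br)$.}

\medskip
\noindent
Parts (iii) and (iv) thus remove from (C1) the hypotheses on $c_3,\dots,c_n$
and on $c_2,\dots,c_n$ respectively, for the varieties in question. The use of
hard Lefschetz to locate the boundary of a nef cone is due to Wi\'sniewski
\cite{w}. Determining a Hilbert polynomial from the zeros given by a vanishing
theorem is the method of Hirzebruch and Kodaira \cite{hk} and of Kobayashi and
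Ochiai \cite{ko}. For the spanning set of $K(X)$ see Sankaran and Uma
\cite{su}.

\section{The rings $S$ and $A$}

This section concerns $X$ alone. It contains the algebraic lemmas on which
the comparison with $Y$ rests. We begin with some standard facts.

\begin{lemma}\label{basic}
Let $L$ be an ample class, $\tau$ a cone, and $0\neq C\in H_2(X;\br)$.\\
(i) If $D_i\cdot C\geq0$ for all $i\notin\tau$, then $L\cdot C>0$.\\
(ii) If $L\cdot C>0$, then $\{i\mid D_i\cdot C>0\}$ is not a cone.\\
(iii) The class $[V(\tau)]$ of $D(\tau)$ is indivisible in $H^*(X;\bz)$, and
$\int_XD(\tau)L^{n-|\tau|}>0$.
\end{lemma}

\noindent
{\bf Proof:} (i) Take a point in the relative interior of the face
corresponding to $\tau$ of the polytope of $L$. It gives an expression
$L=\sum_{i\notin\tau}r_iD_i$ with all $r_i>0$. The $v_i$, $i\in\tau$, are
linearly independent, so $D_i\cdot C\neq0$ for some $i\notin\tau$. Hence
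$L\cdot C>0$.

\noindent
(ii) If the set were a cone, (i) would apply to $-C$.

\noindent
(iii) Extend $\tau$ to a maximal cone. This shows that $D(\tau)$ divides the
class of a point. The inequality holds because $L$ is ample. \hfill $\Box$

\medskip
For $0\neq C\in H_2(X;\br)$, let $k(C)$ be the least degree of a homogeneous
element of $I$ which does not vanish at $C$. Let $S_C\subset S$ be the
subalgebra generated by the linear forms vanishing at $C$. Define the graded
$S_C$-module
$$E_C=A\Big/\sum_{i\leq k(C)-2}S_C\,A^i .$$
Both $k(C)$ and $E_C$ depend only on the graded ring $A$ and on $C$.

\begin{lemma}\label{module}
Let $P$ be extremal. Put $C=C_P$, $\sigma=\sigma_P$, $k=|P|$ and $l=|\sigma|$.\\
(i) $P$ is the only primitive collection contained in $P\cup\sigma$, and
$k(C)=k$.\\
(ii) If $L\in A^1$ and $L\cdot C=0$, then $D(\sigma)L^{n-k-l+2}=0$ in $A$.\\
(iii) The top degree in which $E_C$ is nonzero is $n-l$. The kernel of
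$A^{n-l}\longrightarrow E_C^{n-l}$ is the hyperplane
$\{\xi\mid\int_XD(\sigma)\xi=0\}$.
\end{lemma}

\noindent
{\bf Proof:} (i) By (2), a subset of $P\cup\sigma$ which does not contain $P$
is a cone. A generator $D(Q)$ of $I$ is nonzero at $C$ if and only if
$Q\subset P\cup\sigma$. So $k(C)=k$.

\noindent
(ii) Fix $i_0\in P$ and let $\eta=\sigma\cup(P\setminus\{i_0\})$. This is a
cone, and $V(\eta)$ has dimension $e=n-k-l+1$. Up to a scalar, $C$ is the only
relation among the $v_i$, $i\in P\cup\sigma$. Therefore the $D_i$ with
$i\notin P\cup\sigma$ generate $S_C$. The linear relations among these
generators are $\sum\langle u,v_i\rangle D_i=0$, where $u\in M_\br$ vanishes on
the $v_i$, $i\in\eta$. (Such a $u$ vanishes on $v_{i_0}$ too.)

Let $J\subset S_C$ be the ideal generated by the $D(\tau)$ for which $\tau$ is
disjoint from $P\cup\sigma$ and $\tau\cup\sigma$ is not a cone. By (2), the
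last condition says that $\tau\cup\eta$ is not a cone. Also
$\eta\cup\{i_0\}$ is not a cone. So $S_C/J$ is the Danilov--Jurkiewicz
presentation of $H^*(V(\eta);\br)$. It is one-dimensional in degree $e$ and
zero in higher degrees. Since $J\cdot D(\sigma)=0$ in $A$, we get
$$S_C^j\cdot D(\sigma)=0\ \mbox{ in $A$, for all } j>e. \eqno{(3)}$$
This proves (ii).

\noindent
(iii) Choose $t\in S^1$ with $t\cdot C=1$, so that $S=S_C[t]$. As $D(P)$ is
monic of degree $k$ in $t$, the elements $1,t,\dots,t^{k-1}$ span $A$ over
$S_C$. Hence $E_C=A/\sum_{i\leq k-2}S_Ct^i$ is generated by $t^{k-1}$.

By (1) we can form $t^{k-1-l}D(\sigma)$. It has degree $k-1$ in $t$, and its
leading coefficient is a nonzero real number. So it also generates $E_C$. It
follows that $J$ annihilates $E_C$. Thus $E_C$ vanishes above degree
$e+k-1=n-l$, and $\dim E_C^{n-l}\leq1$.

The functional $\xi\mapsto\int_XD(\sigma)\xi$ on $A^{n-l}$ is nonzero. By (3)
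it vanishes on $S_C^{n-l-i}t^i$ for $i\leq k-2$. It therefore induces an
isomorphism $E_C^{n-l}\cong\br$. \hfill $\Box$

\medskip
The next lemma is our substitute for unique factorization. The polyhedron in
its proof is that of a semiprojective toric variety, in the sense of Hausel and
Sturmfels \cite{hs}.

\begin{lemma}\label{free}
Let $\cq$ be a set of primitive collections, and let $I_\cq\subset S$ be the
ideal generated by the $D(Q)$, $Q\in\cq$. Let $S_\cq\subset S$ be the
subalgebra generated by the linear forms which vanish at all the $C_Q$,
$Q\in\cq$. If $\tau$ is a cone, $g\in S_\cq$, and $D(\tau)g\in I_\cq$, then
$g=0$.
\end{lemma}

\noindent
{\bf Proof:} Identify $\br^d$ with the space of linear forms in
$\br[x_1,\dots,x_d]$, and $M_\br$ with the kernel of the map
$\br^d\longrightarrow S^1$, $x_i\mapsto D_i$. Let $U\supset M_\br$ be the
inverse image of $S_\cq^1$. Choose $w\in\br^d$ with ample image in $S^1$. We
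take $w$ outside those subspaces $U+\sum_{i\notin\gamma}\br x_i$,
$\gamma\subset\{1,\dots,d\}$, which are proper. Put
$$\Pi=(w+U)\cap\br^d_{\geq0},$$
and let $K$ be the simplicial complex of all $\gamma$ such that some $y\in\Pi$
has $y_i=0$ for every $i\in\gamma$.

If $\gamma\in K$, then $U+\sum_{i\notin\gamma}\br x_i=\br^d$, by the choice of
$w$. This has two consequences. First, the pointed polyhedron $\Pi$ is simple.
So $K$ is the complex of a simplicial fan with convex support, namely the
normal fan of $\Pi$, and $K$ is a sphere or a ball. Second, a basis of $U$ is a
linear system of parameters for the Stanley--Reisner ring $\br[K]$. By
Reisner's theorem $\br[K]$ is Cohen--Macaulay, so it is a free module over the
symmetric algebra of $U$ (see \cite{st}, Chapters I--III). Consequently
$$B=\br[K]/(M_\br)$$
is a quotient of $S$ which is free as a module over $S_\cq$.

The polytope $(w+M_\br)\cap\br^d_{\geq0}$ has normal fan $\Delta$ and lies in
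$\Pi$. So every cone of $\Delta$ belongs to $K$, and $B$ surjects onto $A$. In
particular $D(\tau)\neq0$ in $B$.

Now let $Q\in\cq$. On $\Pi$ the function $y\mapsto\sum y_i(D_i\cdot C_Q)$ is
constant. Its value is positive, by Lemma \ref{basic}(i) applied to the cone
$\sigma_Q$ and the image of $w$. It would be at most zero at a point with
$y_i=0$ for all $i\in Q$. Hence $Q\notin K$. Thus $I_\cq$ maps to zero in $B$,
and so $D(\tau)g=0$ in $B$. As $B$ is free over the domain $S_\cq$, we get
$g=0$. \hfill $\Box$

\begin{remark}\label{ex}
(a) A primitive collection with two elements is extremal or has sum zero
(\cite{ch}, Lemma 2.4, following \cite{ca}). Hence $(*)$ holds if $l(X)\leq2$.

\noindent
(b) A toric tower of projective bundles with $\rho$ stages has Picard number
$\rho$ and exactly $\rho$ primitive collections \cite{b}. All of them are then
extremal, so $(**)$ holds. The property that every primitive collection is
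extremal or has sum zero implies $(*)$, and it is inherited by products.

\noindent
(c) Batyrev's list of varieties of Picard number three \cite{b} contains a Fano
sixfold with the primitive relations
$$v_1+v_2+y_1+y_2=z_2+t_1+t_2,\quad y_1+y_2+z_1+z_2=u,\quad
t_1+t_2+u=y_1+y_2,$$
$$z_1+z_2+t_1+t_2=0,\qquad u+v_1+v_2=z_2 .$$
The first three are the extremal ones, so $l(X)=3$. The last relation shows
that $(*)$ fails.
\end{remark}

\section{The nef cone}

We now prove part (i) of Theorem \ref{main}.

From here on we use $\Phi$ to identify the cohomology rings of $X$ and $Y$, and
also their groups $H_2$. The two varieties then share $S$, $I$, $A$, $n$ and
$c_1$. The functionals $\int_X$ and $\int_Y$ agree up to sign. Both are positive
on $c_1^n$, so they are equal.

\begin{lemma}\label{short}
Suppose that $c_2(X)=c_2(Y)$. Let $P$ be a primitive collection of $X$, and put
$C=C_P$, $k=|P|$.\\
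(i) If $P$ has sum zero, then $C=C_{P'}$ for a primitive collection $P'$ of $Y$
which has $k$ elements and sum zero.\\
(ii) If $C$ spans a semismall ray of $X$, then $L\cdot C>0$ for every class $L$
which is ample on $Y$.
\end{lemma}

\noindent
{\bf Proof:} Put $a_j=D'_j\cdot C\in\bz$. In both cases $P$ is the only
primitive collection of $X$ in $P\cup\sigma_P$, so $k(C)=k$. If $\tau'$ is not
a cone of $Y$, then $D'(\tau')\in I$. Hence
$$\mbox{a subset of $\{j\mid a_j\neq0\}$ with fewer than $k$ elements is a cone
of $Y$.}\eqno{(4)}$$

\noindent
(i) We have $\sum a_j=c_1\cdot C=k$, and $\sum a_j^2=k$ by (C2). So
$\sum a_j(a_j-1)=0$, and each $a_j$ is $0$ or $1$. The set
$P'=\{j\mid a_j=1\}$ has $k$ elements and $\sum_{j\in P'}v'_j=0$. It is
therefore not a cone, and it is a primitive collection by (4).

\noindent
(ii) Now $\sum a_j=1$, and $\sum a_j^2=2k-1$ by (C2). Let $p$ be the sum of the
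positive $a_j$. The set $\{j\mid a_j>0\}$ is not a cone, by Lemma
\ref{basic}(ii), so $p\geq k$ by (4). On the other hand
$$2p-1=\sum|a_j|\leq\sum a_j^2=2k-1.$$
Thus $p=k$, and the negative $a_j$ add up to $1-k$. There are at most $k-1$ of
them, so their indices form a cone by (4). Lemma \ref{basic}(i), applied on
$Y$, gives $L\cdot C>0$. \hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{main}(i):}
The ample cones of $X$ and $Y$ are open and convex, and both contain $c_1$.
Suppose that the ample cone of $Y$ is not contained in that of $X$. Then there
are a class $L$, ample on $Y$, and an extremal collection $P$ of $X$ with
$L\cdot C_P=0$. Put $k=|P|$ and $l=|\sigma_P|$. By (1) and (2) we have
$n\geq k+l-1\geq2l$.

The hard Lefschetz theorem on $Y$ gives $D(\sigma_P)L^{n-2l}\neq0$ in $A$. By
Lemma \ref{module}(ii) this forces $n-2l<n-k-l+2$, that is, $k\leq l+1$. So the
ray is semismall. This is impossible if $X$ has no semismall ray. If
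$c_2(X)=c_2(Y)$, it contradicts Lemma \ref{short}(ii). The hypotheses are
symmetric in $X$ and $Y$, so the two ample cones are equal. Hence so are the
nef cones and the Mori cones.

Let $C=C_P=C_{P'}$ be the primitive generator of an extremal ray. Apply Lemma
\ref{module} on $X$ and on $Y$. Part (i) of the lemma gives $|P|=k(C)=|P'|$.
Part (iii) gives $|\sigma_P|=|\sigma_{P'}|$. Together with Poincar\'e duality,
it also shows that $[V(\sigma_P)]$ and $[V(\sigma_{P'})]$ are proportional. By
Lemma \ref{basic}(iii) both classes are indivisible and have positive degree
with respect to $c_1$. So they are equal. \hfill $\Box$

\section{Todd class and invariant divisors}

It remains to prove parts (ii), (iii) and (iv). We keep the identifications of
\S3. Write $D_\tau=\sum_{i\in\tau}D_i$, and $a^+=\max(a,0)$ for $a\in\br$.

\begin{lemma}\label{acyclic}
Under the hypotheses of Theorem \ref{main}(ii), let $\tau$ be a nonempty cone
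of $X$. Then the line bundle on $Y$ with first Chern class $-D_\tau$ has no
cohomology in any degree.
\end{lemma}

\noindent
{\bf Proof:} Let $F$ be the set of all $i$ such that $D_i$ is not nef on $X$.
By hypothesis there is an injection $i\mapsto j(i)$, defined on $F$, with
$D'_{j(i)}=D_i$. Since the first Chern classes agree,
$$\sum_{j\notin j(F)}D'_j=\sum_{i\notin F}D_i .$$
Let $C\neq0$ lie in the Mori cone of $Y$. For $i\notin F$ the class $D_i$ is
nef on $Y$, so $D_i\cdot C\geq0$. Therefore
$$\sum_j(D'_j\cdot C)^+\ \geq\ \sum_{i\in F}(D_i\cdot C)^+
+\sum_{i\notin F}D_i\cdot C\ =\ \sum_i(D_i\cdot C)^+\ >\ D_\tau\cdot C.
\eqno{(5)}$$
To see that the last inequality is strict, note that $c_1\cdot C>0$. By Lemma
\ref{basic}(ii) on $X$, there is then an $i\notin\tau$ with $D_i\cdot C>0$.

Consider the compact convex set
$$Z=\Big\{\sum_j\lambda_jD'_j-D_\tau\ \Big|\ 0\leq\lambda_j\leq1\Big\}.$$
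Suppose that $Z$ misses the ample cone of $Y$. A separating hyperplane then
gives a nonzero $C$ in the Mori cone of $Y$ which is nonpositive on $Z$. But the
maximum of $C$ on $Z$ is $\sum_j(D'_j\cdot C)^+-D_\tau\cdot C$, which is
positive by (5). So some $L=\sum\lambda_jD'_j-D_\tau$ in $Z$ is ample on $Y$.
As ampleness is an open condition, we may take the $\lambda_j$ to be rational,
with $0<\lambda_j<1$. Then
$$-D_\tau=K_Y+\sum_j(1-\lambda_j)D'_j+L .$$
The toric boundary of $Y$ has simple normal crossings. So the higher cohomology
of the line bundle vanishes, by the Kawamata--Viehweg theorem (\cite{km},
Theorem 2.64). It has no nonzero section because $\int D_\tau c_1^{n-1}>0$.
\hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{main}(ii):}
Lemma \ref{acyclic} applies to $Y$, and also to $X$ with the identity map. We
also have $\chi(\co_X)=\chi(\co_Y)=1$. The Hirzebruch--Riemann--Roch theorem now
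gives
$$\int e^{-D_\tau}\big(\mathrm{Td}(X)-\mathrm{Td}(Y)\big)=0\eqno{(6)}$$
for every cone $\tau$ of $X$, including the empty one.

The classes $e^{-D_\tau}$ span $A$. This follows from the description of $K(X)$
in \cite{su}, and it can be checked directly as follows. Their span contains
the products $\prod_{i\in\tau}(1-e^{-D_i})$. The terms of lowest degree in these
products are the classes $[V(\tau)]$, which span $A$.

By (6) and Poincar\'e duality, $\mathrm{Td}(X)=\mathrm{Td}(Y)$. The assertion
follows from (C1). \hfill $\Box$

\medskip
To apply part (ii) we must compare the two lists of invariant divisors. For
$\alpha\in H^2(X;\bz)$ put
$$m(\alpha)=\#\{i\mid D_i=\alpha\}-\#\{j\mid D'_j=\alpha\}.$$
Call a primitive collection $Q$ of $X$ {\it matched} if $m(\alpha)=0$ for all
$\alpha$ with $\alpha\cdot C_Q\neq0$. Let $I_{<s}$ be the ideal generated by the
$D(Q)$, where $Q$ runs over the primitive collections of $X$ with $|Q|<s$. It
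contains every homogeneous element of $I$ of degree less than $s$.

\begin{lemma}\label{cancel}
Suppose that every primitive collection $Q$ of $X$ with $|Q|<s$ is matched. Let
$C\in H_2(X;\br)$, and put
$$T=\{i\mid D_i\cdot C>0\},\qquad T'=\{j\mid D'_j\cdot C>0\}.$$
Assume that $|T|=|T'|$, that every proper subset of $T$ is a cone, and that
$D(T)-D'(T')\in I_{<s}$. Then $m(\alpha)=0$ for all $\alpha$ with
$\alpha\cdot C>0$.
\end{lemma}

\noindent
{\bf Proof:} Collecting the common factors, write $D(T)=D(\tau)g$ and
$D'(T')=D(\tau)g'$ in $S$, where $\tau\subset T$ and
$$g=\prod_{\alpha\cdot C>0,\ m(\alpha)>0}\alpha^{m(\alpha)},\qquad
g'=\prod_{\alpha\cdot C>0,\ m(\alpha)<0}\alpha^{-m(\alpha)} .$$
The polynomials $g$ and $g'$ have the same degree. We must show that this
degree is zero. Suppose it is positive. Then $\tau\neq T$, so $\tau$ is a cone.

Let $\cq$ be the set of primitive collections of $X$ with fewer than $s$
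elements. They are matched, so each $\alpha$ with $m(\alpha)\neq0$ vanishes at
all the $C_Q$, $Q\in\cq$. Thus $g-g'\in S_\cq$. Lemma \ref{free} gives $g=g'$ in
the polynomial ring $S$.

Hence a factor $\alpha$ of $g$ is proportional to a factor $\alpha'$ of $g'$.
One is the class of an invariant prime divisor of $X$, and the other is such a
class on $Y$. By Lemma \ref{basic}(iii) both are indivisible and have positive
degree with respect to $c_1$. So $\alpha=\alpha'$. This contradicts
$m(\alpha)>0>m(\alpha')$. \hfill $\Box$

\begin{lemma}\label{match}
Under the hypotheses of part (iii) or part (iv) of Theorem \ref{main}, every
primitive collection of $X$ with at most $l(X)$ elements is matched.
\end{lemma}

\noindent
{\bf Proof:} Let $s\leq l(X)$, and assume by induction that the collections with
fewer than $s$ elements are matched. Let $Q_1,\dots,Q_r$ be the primitive
collections of $X$ with exactly $s$ elements, and put $C_a=C_{Q_a}$.

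Each $Q_a$ is extremal or, in the case of part (iii), may instead have sum
zero. Apply Theorem \ref{main}(i) in the first case and Lemma \ref{short}(i) in
the second. We obtain a primitive collection $Q'_a$ of $Y$, of the same kind,
with $|Q'_a|=s$ and $C_{Q'_a}=C_a$. The $C_a$ are distinct, so the $Q'_a$ are
distinct.

The only primitive collection contained in $Q_a\cup\sigma_{Q_a}$ is $Q_a$. This
is Lemma \ref{module}(i) in the extremal case, and it is clear in the case of
sum zero. The same holds for $Q'_a$ on $Y$. Evaluating at $C_b$, we get
$$D(Q_a)(C_b)=\delta_{ab}=D'(Q'_a)(C_b),\qquad
h(C_b)=0\ \mbox{ for all }h\in I_{<s}.\eqno{(7)}$$
The element $D'(Q'_a)$ lies in $I$ and has degree $s$. Modulo $I_{<s}$, it is
therefore a linear combination of $D(Q_1),\dots,D(Q_r)$. The coefficients are
determined by (7), and we find that
$$D(Q_a)-D'(Q'_a)\in I_{<s}.$$
Lemma \ref{cancel}, with $C=C_a$, shows that $m(\alpha)=0$ when
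$\alpha\cdot C_a>0$.

Now let $\alpha\cdot C_a<0$. If $Q_a$ has sum zero, then no $D_i$ or $D'_j$ is
negative on $C_a$, and so $m(\alpha)=0$. If $Q_a$ is extremal, then by Theorem
\ref{main}(i) the cones $\sigma_{Q_a}$ and $\sigma_{Q'_a}$ have the same size,
and
$$D(\sigma_{Q_a})-D'(\sigma_{Q'_a})\in I.$$
By (1) this element has degree less than $s$, so it lies in $I_{<s}$. Lemma
\ref{cancel}, with $C=-C_a$, gives $m(\alpha)=0$. Thus $Q_a$ is matched.
\hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{main}(iii), (iv):}
In both cases part (i) applies, so $\Nef(X)=\Nef(Y)$. Let $\alpha$ be an
integral class which is not nef. Then $\alpha\cdot C_P<0$ for some extremal
$P$. Let $P'$ be the corresponding collection of $Y$. By part (i),
$D(\sigma_P)-D'(\sigma_{P'})$ is a homogeneous element of $I$ of degree at most
$l(X)$. So it lies in $I_{<s}$ for $s=l(X)+1$.

By Lemma \ref{match} we may apply Lemma \ref{cancel} with this $s$ and with
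$C=-C_P$. We get $m(\alpha)=0$. The hypotheses of part (ii) are therefore
satisfied, and $\Phi$ is induced by a toric isomorphism. \hfill $\Box$

\medskip
\noindent
{\bf Concluding remark 4.4.}
The conclusion about exceptional loci in Theorem \ref{main}(i) needs the
inequality (1), even when the nef cones are known to agree. Over $\bp^2$, the
bundles $\co^{\oplus2}\oplus\co(3)^{\oplus2}$ and
$\co\oplus\co(1)^{\oplus2}\oplus\co(4)$ have the same Chern classes. Their
bundles of one-dimensional quotients are toric fivefolds which are not Fano.
The evident isomorphism between their cohomology rings preserves the total
Chern class and the nef cone, and all their primitive collections are extremal.
Yet the exceptional locus of the birational extremal contraction has
codimension two in the first variety and three in the second.

\end{document}
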